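# Deciding Strict Self-Assembly of Planar Discrete Self-Similar Fractals Is NP-Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that it is NP-hard to decide whether the discrete self-similar fractal of a given connected planar generator strictly self-assembles in the aTAM.

The question was thought to be settled by a bandwidth criterion, testable in polynomial time, due to Becker and to Becker, Hader and Patitz. We disprove the necessity of that criterion. A square with a bent slit has east–west bandwidth 1 at every iteration, and yet its fractal strictly self-assembles at temperature 2.

We then show how growth can cross a one-tile bottleneck and recover its scale on the other side. This associates with a planar digraph a fractal which strictly self-assembles exactly when the digraph has a Hamiltonian path.

## 1 Introduction

In Winfree's abstract Tile Assembly Model (aTAM) [16], a computation has to take place inside the object that it builds. *Strict* self-assembly of a shape forbids any tile outside the shape. Discrete self-similar fractals, which have holes at every scale, are the standard test of what can be done under this constraint.

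The first results were negative. They cover the Sierpinski triangle [10], pinch-point fractals [13], tree and pier fractals at any magnification [1, 7], and the examples of [9]. Becker [2] then assembled a variant of the Sierpinski carpet. He extended the construction to every connected generator with an iterate crossed by two disjoint paths in each direction, that is, of *bandwidth* at least 2. He also stated the converse, and derived a polynomial-time decision algorithm from it. The same characterization appears in the paper of Becker, Hader and Patitz [3]. We refer to the arXiv versions of both.

This paper shows that the converse is false, so that strictly more fractals assemble than the criterion allows. Its proof in [2, Section 5] is only sketched for cuts that are not straight, and such a cut need not line up with the cuts of neighbouring copies of the generator. Moreover, unless P = NP, no other polynomial-time criterion can replace it. We neither use nor contradict the positive results of [2, 3] or their Tree Pump Lemma.

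Our construction starts from Becker's self-describing circuits, in which each wire is simulated by two wires at the next finer scale. These descend from the hierarchical tilings of [12, 8, 6]. We split each copy of the generator into zones, so that the circuit can avoid the bottlenecks. The bottlenecks are discrete versions of the local cut points of carpets studied in [5]. To go *through* one, we add *probes*, which try every scale in turn until an earlier tile blocks them. Reading information by blocking is familiar from [4].

The impossibility proof uses the classical observation that growth from a narrow cut can be replayed elsewhere [10, 11]. We combine it with an adversarial order of attachments, under which some passages work in one direction only.

Section 2 states the results. Section 3 introduces an abstract model, which Section 4 uses to assemble the counterexample. Section 5 describes the reduction and assembles its positive instances. Section 6 shows that the other instances do not assemble.

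## 2 Definitions and statement of the main results

### 2.1 The abstract Tile Assembly Model

A *system* consists of a finite set of tile types, a finite seed assembly and a temperature $\tau\ge1$. Each side of a tile type bears a glue with a non-negative integer strength. A tile may attach at a vacant site of $\mathbb Z^2$ if the glues on which it matches its neighbours have total strength at least $\tau$.

A *production* is the result of a finite or infinite sequence of attachments to the seed. It is *terminal* if no tile can attach to it. A system is *directed* if it has only one terminal production. It *strictly self-assembles* $X$ if every terminal production has domain $X$. Every production extends to a terminal one (see [10]), so in that case every production lies in $X$.

### 2.2 Fractals and bandwidth

Our generators are sets $G\subseteq[0,n)^2\cap\mathbb Z^2$ containing the four corners. Put
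$$G^0=\{0\},\qquad G^{k+1}=n^kG+G^k,\qquad X=G^\infty=\bigcup_kG^k .$$
A *$k$-cell* is a set $n^kx+G^k$ with $x\in X$. For each $k$, the $k$-cells partition $X$.

Surround $G^k$ with its periodic translates. The sites of these translates that are adjacent to $G^k$ are its *contacts*. The bandwidth $G^k[E\leftrightarrow W]$ of [2] is the largest number of vertex-disjoint paths from west contacts to east contacts, in the graph induced by $G^k$ and all its contacts. The last lemma of [2, Section 5] asserts that a non-trivial fractal cannot strictly self-assemble if this number is 1 for every $k$.

### 2.3 Slit carpets and the main results

Let $q$ be even and $n=4q$. Define a bent slit and a point on it by
$$\Sigma=\big(\{2q\}\times[q,4q)\big)\cup\big([2q,3q]\times\{q\}\big)\cup\big(\{3q\}\times[0,q]\big),\qquad v=(2q,5q/2).$$
The *slit generator* is $S_q=([0,n)^2\setminus\Sigma)\cup\{v\}$. The slit meets the top and bottom sides in different columns, and $v$ is the only way across it.

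**Theorem 1.** *For every sufficiently large even $q$, the generator $S_q$ is connected and $S_q^k[E\leftrightarrow W]=1$ for all $k\ge1$. Nevertheless, a directed system with temperature 2 and a one-tile seed strictly self-assembles $S_q^\infty$. Such a system also exists for the disconnected generator $S_q\setminus\{v\}$.*

**Theorem 2.** *Given a connected generator $G\subset\mathbb N^2$ as a list of its points, it is NP-hard to decide whether $G^\infty$ strictly self-assembles. More precisely, it is NP-hard to distinguish these two cases:*

- *a directed system with temperature 2 and a one-tile seed strictly self-assembles $G^\infty$;*
- *no system does, whatever its temperature and finite seed.*

We prove no upper bound on the complexity of the general problem, and its decidability is open again.

From now on, $G$ is a connected generator obtained from $S_q$ by deleting points, possibly none, inside *the box*. This is the square of side $q/100$ centred at $(q/4,5q/4)$.

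## 3 An abstract model: self-describing schemes

### 3.1 Zones

We divide each $k$-cell, $k\ge1$, into sixteen *$k$-zones*, indexed by $(i,j)\in\{0,1,2,3\}^2$, and one further site, its *pinch*. The zones with $i\le1$, together with zone $(2,0)$, form the *west half*. The others form the *east half*.

```
 j=3    w   w | e   e
 j=2    w   w . e   e
 j=1    w   w | e   e
              +---+
 j=0    w   w   w | e
       i=0  1   2   3
```
*Figure 1. The zones of a cell, the slit, and the pinch (dot).*

Zone $(i,j)$ contains the $(k-1)$-cells whose position in $G\setminus\{v\}$ lies in $[iq,(i+1)q)\times[jq,(j+1)q)$. If $k=1$, the subcell at $v$ is the pinch. If $k>1$, that subcell gives its west half to zone $(1,2)$, its east half to zone $(2,2)$, and its pinch to the whole cell.

**Lemma 3.** *The two halves of a cell are not adjacent. The pinch has exactly two neighbours in $X$, one in each half. Moreover $G^k[E\leftrightarrow W]=1$ for all $k\ge1$.*

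*Proof.* The subcell at $v$ has no neighbouring subcell to the north or south. The west side of a cell lies in its west half, and the east side in its east half. The first two claims follow by induction.

On the top and bottom sides of $G^k$, the halves are separated by a missing subcell, which has no contacts. So the contacts give no way around the pinch, and the bandwidth is at most 1. It equals 1 because $G^k$ is connected. ∎

**Definition 4 (Zone graph).** The graph $Y$ has a vertex $4x+(i,j)$ for each $x\in X$ and each index $(i,j)$. Two vertices at distance 1 are joined by a *wide* edge, unless they lie in different halves of the same cell. In addition, zones $(1,2)$ and $(2,2)$ of each cell are joined by a *narrow* edge.

The same graph describes the $k$-zones for every $k$. The $k$-zones inside a $(k+1)$-zone are its *children*. The *position* of a child within the $(k+1)$-cell is an element of $P=(\mathbb Z/4n)^2$.

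For each wide edge, fix two edges between children of its two ends, called its first and second *port*. Take them ten cells apart, near the middle of the common side, in the same way in every cell. Across a vertical side, a port joins children of indices $(3,2)$ and $(0,2)$. Across a horizontal side, it joins children of indices $(0,3)$ and $(0,0)$. A narrow edge has only a first port, namely the narrow edge of the subcell at $v$.

**Remark 5 (Drawing).** In a block of cells, the wide edges contain a subdivided, sheared square grid. Its vertical lines are the columns $i=0$. Its other lines run through $(0,0),(1,0),(2,0)$ in one cell, then through $(2,3),(3,3),(3,2),(3,1),(3,0)$ in the cell below, and continue east.

From a child at a port, three disjoint paths lead into this grid. The same holds for each end of a narrow edge, along the rows $j=1,2,3$ of its own half. Hence any fixed plane graph of maximum degree 4, with prescribed boundary vertices of degree at most 3 at such places, can be drawn with wide edges once the region is large enough.

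### 3.2 Types and schemes

Fix a finite set $L$ of *labels*. Each side of a zone has a *role*. It is either idle, or a marker, or the head or tail of an arc, as follows.

| Role | Allowed on | Channels |
|---|---|---|
| main arc | wide edges | address and cargo |
| side arc | wide or narrow edges | cargo |
| start arc, with a label | narrow edges, pointing east | none |
| marker | the east end of a narrow edge | none |

Main arcs and start arcs are *principal*. Every zone has exactly one principal input, except the seed zone at the origin, which has no input. A zone has at most one *second input*, which is an incoming side arc or a marker.

The *instructions* are the formal names $\mathsf{copy}$, $\mathsf{move}_d$, $\mathsf{down}_p$ and $\mathsf{const}_{\ell,p}$, for unit vectors $d$, positions $p\in P$ and labels $\ell\in L$.

**Definition 6 (Type).** A type consists of an index $(i,j)$, four roles and a *wiring*. The wiring gives each outgoing channel an instruction and, unless that instruction is a constant, an incoming channel to read. In a type with a marker, every outgoing address must read the incoming address. A type is *ordinary* if its principal input is a main arc.

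The set $\Theta$ of types is finite. Channels carry *symbols* from the finite set $(\Theta\sqcup L)\times P$. Given a table $\operatorname{tab}$ from symbols to types, $\mathsf{copy}$ is the identity and
$$\mathsf{move}_d(\theta,p)=(\theta,p+d),\qquad \mathsf{down}_p(s)=(\operatorname{tab}(s),p),\qquad \mathsf{const}_{\ell,p}=(\ell,p).$$
Types mention only the names of instructions, so this definition is not circular.

**Definition 7 (Scheme).** Fix a table, and a type $\theta_\ell$ for each label used on a start arc. A scheme assigns types to the zones of $Y$ and symbols to the channels, subject to four conditions.

- **(S1)** Roles agree across each edge, except that a marker faces either an idle side or the tail of a start arc. Such a start is *blocked* and does not count as an arc. Sides without an edge are idle. The arcs form an acyclic graph in which each zone has finitely many ancestors.
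- **(S2)** Each channel carries the symbol prescribed by the wiring of its tail.
- **(S3)** The head of a main arc with address $s$ has type $\operatorname{tab}(s)$. The head of a start arc with label $\ell$ has type $\theta_\ell$.
- **(S4)** For each blocked start, a path of principal arcs leads from the zone of the marker to the zone of the start.

### 3.3 From schemes to aTAM systems

**Lemma 8.** *If a scheme exists, then a directed system with temperature 2 and a one-tile seed strictly self-assembles $X$.*

*Proof.* Read $Y$ as the graph of 1-zones, and place each role at the middle site of its side. In each zone choose a spanning tree of its sites, depending only on the type. Root it at the principal input, or at the origin for the seed zone.

If there is a second input, begin the tree with the path that goes straight to the centre of the zone and then straight to that input. This path avoids the box. It leaves two connected parts, each containing a neighbour of its last site. Hang both parts from that site. Then every output descends from the second input.

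Append each pinch to the tree on its east if the narrow edge carries a westward arc, and to the tree on its west otherwise.

Now put glues on the tree edges and on the arcs, including the tails of blocked starts. Each glue records its kind and its direction. The glue of an arc also records its symbols or its label. The glue of a tree edge also records the type of the zone, the place of the edge in the zone, and the symbols received at its ancestors in the zone.

A side arc has strength 1, and so has the tree edge entering the site where it arrives. All the other glues just defined have strength 2. By (S2) and (S3), the glues entering a site determine its tile. This gives finitely many tile types. The seed is the tile at the origin.

We claim that every production is a part of this pattern and is closed under predecessors. In such a part, only outgoing glues are exposed. The glue of a blocked start is never exposed, because by (S4) the site it faces is an ancestor of its tile. Every other exposed glue is an input of the site it faces. So a site can be filled exactly when all its inputs are present, and then only with the intended tile. This proves the claim by induction.

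By (S1), if some site of $X$ is vacant, then some vacant site has all its inputs present. So the whole pattern is the only terminal production. ∎

## 4 A self-describing scheme for the slit carpet

### 4.1 Layouts

A *layout* of a type $\theta$ assigns types to the children of a zone of type $\theta$. A main arc of $\theta$ becomes a main arc on the first port and a side arc on the second. Any other role is passed to the first port. All other edges leaving the zone are idle.

Thus each channel of $\theta$ corresponds to the cargo of one port, an address corresponding to a first port. We let $\operatorname{tab}(\theta,p)$ be the type of the child at $p$ in the layout of $\theta$. We let $\operatorname{tab}(\ell,p)$ be the type of that child in the layout of $\theta_\ell$. Unused entries are arbitrary.

**Definition 9 (Valid layout).** A layout of $\theta$ is valid if the following hold.

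- **(L1)** Conditions (S1) and (S4) hold among the children.
- **(L2)** If $\theta$ has a marker, then principal paths lead from the marker child to all outgoing main ports.
- **(L3)** Give the incoming channels of $\theta$ any symbols, and put these on the corresponding ports as cargo. If $\theta$ is ordinary, give the child at its first input port the address $(\theta,p)$, where $p$ is the position of that child. Then evaluating the wirings satisfies (S3) at every child. Each outgoing port has as cargo the symbol that $\theta$ computes for the corresponding channel. An outgoing main port with cargo $s$ and head at position $p'$ has address $(\operatorname{tab}(s),p')$.

Let $o$ be a label. The seed type $\theta_o$ has index $(0,0)$ and main arcs to the east and north. Their addresses are the constants $(o,(1,0))$ and $(o,(0,1))$, and their cargo is an arbitrary constant.

**Lemma 10.** *Suppose that all ordinary types and all the types $\theta_\ell$ have valid layouts using only such types. Suppose that the layout of $\theta_o$ has $\theta_o$ at the origin. Then a scheme exists.*

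*Proof.* Let $D_0$ be the seed zone. Obtain $D_{m+1}$ from $D_m$ by replacing each zone with its layout. We check that (S1)–(S4) are preserved, allowing arcs to leave $D_m$.

Roles agree across ports. A cycle in $D_{m+1}$ would either lie in one layout or project to a closed walk in $D_m$. This gives (S1). Applying (L3) in a topological order of $D_m$ gives (S2) and (S3).

For (S4), take a blocked start of $D_m$ and its principal path. By (L2), the first arc of this path lifts to a principal path from the marker child. In each later zone, every child is a principal descendant of the child at the principal input. So the whole path lifts. New blocked starts are covered by (L1).

Since $D_1$ extends $D_0$, each $D_{m+1}$ extends $D_m$. No arc enters $D_m$ from outside, and the $D_m$ exhaust $Y$. Their union is a scheme. ∎

### 4.2 Layouts of ordinary types

All our layouts follow three conventions.

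1. Unless stated otherwise, a main arc in direction $d$ between two children gets its address by applying $\mathsf{move}_d$ to the address of its tail. Unused cargo is an arbitrary constant.
2. The child at an outgoing port receives the symbol of the corresponding channel as the cargo of its main input. The instruction of that channel is executed by the preceding child. The port child copies the symbol to the port. If the port is a main arc, it also applies $\mathsf{down}_{p'}$ to the symbol to get the address.
3. To *complete* a drawing is to attach the unused children to it one at a time by main arcs.

**Lemma 11.** *For $G=S_q$ with $q$ large, every ordinary type $\theta$ has a valid layout. It can be obtained by completing a drawing that avoids the box.*

*Proof.* Let $a$ and $c$ be the children at the first and second port of the main input. Let $b$ be the child at the port of the second input. If there is no second input, let $b$ be a boundary child far from all ports.

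Draw a directed *spine* from $a$ through $c$ to $b$, touching the boundary only there. Its cargo is the address received by $\theta$. The spine cuts the zone into a small pocket between $a$ and $c$, and two discs. Every outgoing port lies on one of the discs.

Give each disc a *tap* for each incoming channel of $\theta$:

- For the address, use a stub leaving the spine. If $\theta$ has a marker, let this stub leave from $b$.
- For the cargo of a side input, use a stub leaving $b$.
- For the cargo of the main input, use a wire that leaves $c$ and forks, with one branch crossing the spine.

Identify each disc, cut along these wires, with a square that has the taps on its bottom side and the outgoing ports on its top side. Join each tap to the ports of the channels that read it by an ascending binary tree. Put the trees in general position, so that they meet only in simple crossings.

The result is an acyclic plane graph of maximum degree 4. Its vertices of in-degree 2 inside the zone are the crossings. At each crossing, make one input a main arc and the other a side arc, choosing as main arc a wire that carries the address if there is one. All other arcs are main arcs. Cargo is copied along each wire.

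Only finitely many plane graphs arise, independently of $q$ and $L$. By Remark 5, they can all be drawn outside the box for large $q$. Complete the drawing. This is possible because the wide edges connect the children: the two halves of a cell are joined through any vertical neighbour.

Condition (L1) is clear. If there is a marker, every vertex on an address tree is a principal descendant of $b$. Outgoing addresses read the incoming address, so (L2) follows. By convention 1, the child at $p$ receives the address $(\theta,p)$, which names its type. The wires and convention 2 give the rest of (L3). ∎

*Proof of Theorem 1.* Lemma 3 gives the bandwidth. To lay out $\theta_o$, put $\theta_o$ at the origin and complete. The child at $p$ receives the address $(o,p)$. All outgoing channels of $\theta_o$ are constants, which convention 2 supplies. So this layout is valid, and Lemmas 11, 10 and 8 give the system.

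This scheme leaves every narrow edge idle. The same proof therefore applies to $S_q\setminus\{v\}$, with the narrow edges and the pinches omitted. ∎

## 5 Growing through a pinch

### 5.1 Floor plans

In this section the unit of length is $\Lambda$ cells, for a sufficiently large even constant $\Lambda$. A polygon with integer vertices stands for the cells whose positions lie in its interior.

A floor plan consists of *rooms* and *doors*. Rooms are rectilinear polygons with disjoint interiors. A door is a single cell at an integer point of a vertical wall between two rooms. All other cells of the box are deleted. One room, the *hall*, opens onto the outside of the box and includes it.

A door cell has no neighbour to the north or south. We count each of its halves as part of the adjacent room. By Lemma 3, different rooms then communicate only through the pinches of door cells.

A *chamber* is a translate of the polygon with vertices
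$$(0,-2),(6,-2),(6,2),(11,2),(11,-3),(14,-3),(14,5),(2,5),(2,8),(1,8),(1,2),(0,2),$$
or of its reflection in the horizontal axis (Figure 2). It has three doors: $A=(0,0)$, $B=(6,0)$, and $C$, which is $(2,7)$ or $(1,7)$. An exit corridor leaves its side $x=14$. A *key* is a corridor that ends at the outer side of one door.

There are two kinds of *junction*.

- A **lock** is one chamber with a key at each of its three doors.
- A **fork** has two chambers. The first has $C=(2,7)$. The second is the image, under $(x,y)\mapsto(x+1,14-y)$, of a chamber with $C=(1,7)$. They share the door $C$. Their other doors $A_1,B_1,A_2,B_2$ have keys.

Around a fork, the corridors occur in the order $A_1$, $B_1$, first exit, second exit, $B_2$, $A_2$.

In every junction, let the corridors wind side by side around the junction until the following holds.

> **(W)** Each corridor has a full cross-section strictly west of all doors of its junction, and another strictly east of them.

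A *lobby* is a key, or a chamber with its exit corridor, taken up to the end of this winding. The part of a room outside its lobbies is its *core*.

Let $H$ be a weakly connected plane digraph without loops or parallel arcs, with degree at most 3 and out-degree at most 2. Suppose it has a vertex $h$ of in-degree 0 and out-degree 1 on its outer face. Its floor plan has a room for each vertex, the hall standing for $h$.

- If $u$ has a single outgoing arc $uw$, put a lock *from $u$ to $w$*. Its keys belong to $u$ and its chamber belongs to $w$.
- If $u$ has two outgoing arcs $uw_1,uw_2$, add two *relay* rooms $R_1,R_2$, each with a lock from $u$. Then add a fork. Its keys at $A_i,B_i$ belong to $R_i$, and its $i$-th chamber belongs to $w_i$.

In both cases, each arc of $H$ has its own chamber. The order of the corridors makes the replacement planar.

A planar graph of maximum degree 3 has a rectilinear grid drawing of polynomial size, computable in polynomial time [15]. Thicken such a drawing and insert the junctions, which have constant size. Choose $q$ large enough for Lemma 11 and for the plan to fit in the box. This computes a connected generator $G_H$ in polynomial time.

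**Theorem 12.** *The fractal $G_H^\infty$ strictly self-assembles if and only if $H$ has a Hamiltonian path from $h$. In that case a directed system with temperature 2 and a one-tile seed suffices.*

We prove sufficiency here and necessity in Section 6.

### 5.2 Probes

Growth that enters a chamber through the pinch at $A$ does not know the size of the chamber. It tries each scale in turn, by issuing a start at the place where $B$ would be. If that place is free, the start launches a helper, which finishes the current zone and so moves on to the next scale. At the true scale, a marker blocks the start, and the missing address arrives through $C$.

```
 #                     .#..................
 #                     .#..................
 #                     .#..................
 #............         .#..................
 #..#########.         .#..#########.......
 #..#.......#.         .#..#.......#.......
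######     .#.         ######oooooo#.....o.
######     .#.         ######oooooo#.....o.
######     .#.         ######oooooo#.....o.
######     .#.         ######oooooo#.....o.
           ...         ..........o.......o.
                       ..........ooooooooo.
```
*Figure 2. Left: a probe (#) in a chamber. Right: the same probe and its helper (o) in open space. Each character is a unit square.*

The region of a *probe* is the polygon formed by a stem $[0,6]\times[-2,2]$ and an arm
$$([4,5]\times[2,4])\cup([4,13]\times[3,4])\cup([12,13]\times[-2,4]).$$
There are three kinds of probe: *helpers*, *receivers* and *donors*. The last two also have a horn $[1,2]\times[2,8]$. A probe may be reflected in the horizontal axis.

We use one label for each of the two orientations of the helper, and one for each probe to be placed in a chamber. At each point in the table below, the probe also contains the inner half of the cell there. Its end of the narrow edge of that cell has the stated role.

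| Point | Role |
|---|---|
| $A=(0,0)$ | incoming start, with the label of the probe |
| $B=(6,0)$ | outgoing start, labelled by the helper of opposite orientation |
| $M=(12,0)$ | marker |
| $(12,\pm1)$ | outgoing side arcs |
| $(6,\pm1)$, in a helper | incoming side arcs |
| $C$, in a receiver | incoming side arc |
| $C$, in a donor | outgoing side arc |

The zones with an incoming side arc are *listeners*. An *outlet* is a main arc leaving the probe. A helper has four outlets, at $(6,\pm\frac12)$ and $(6,\pm\frac32)$. A receiver has one, at $(3,2)$. A donor has none.

Span the probe by a tree of main arcs rooted at $A$, with two properties:

- **(P1)** The path to $B$ passes through the marker.
- **(P2)** Each outlet descends from a listener. No zone in the table descends properly from a listener.

To draw this tree, run from $A$ along the outer side of the arm to $M$, and return along its inner side to $B$. Add branches to the other points of the table. In a helper, continue from each listener along the boundary to the two nearest outlets. In a receiver, the branch to $C$ climbs the west side of the horn and comes down its east side to the outlet. These curves do not cross, so Remark 5 applies. Then complete the tree within the probe.

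Let $p_0$ be the position of zone $(2,2)$ of the subcell at $v$. In the probe with label $\ell$, the root sends the constant address $(\ell,p_0+d)$ along its arc in direction $d$. A listener computes its outgoing addresses by applying $\mathsf{move}$ to the *cargo of its side input*. All other zones follow convention 1. The outgoing side arcs carry constants, specified below.

The types of the zones of a probe thus depend only on its label $\ell$. Let $\theta_\ell$ be the type of its root.

**Lemma 13.** *For each probe label $\ell$, the type $\theta_\ell$ has a valid layout.*

*Proof.* Place the probe $\ell$ with its point $A$ at $v$. Place the helper of opposite orientation with its point $A$ at $(6,0)$. The two are disjoint and fit in zone $(2,2)$.

The start of the first probe enters the helper. The start of the helper is blocked by the marker of the first probe, and (P1) gives (S4). The side arcs at $(12,\pm1)$ enter the listeners of the helper. We define their constants to be $(\ell,p)$, where $p$ is the position of the listener that they enter here.

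The remaining children form four sets, each connected by wide edges:

- the column $\{12\}\times(0,1)$;
- the column $\{12\}\times(-1,0)$;
- the enclosed region $([5,12]\times[2,3])\cup(\{6\}\times(0,2])\cup(\{12\}\times(1,2])$;
- the outside, which includes $\{12\}\times[-2,-1)$ and $\{6\}\times[-2,0)$.

If the first probe is a helper, the columns at $x=6$ stay connected through the east halves of the cells at $(6,\pm1)$.

Each of the four sets is entered by exactly one outlet of the helper at $(6,0)$. Complete it from that outlet. The heads of the outlets of the first probe are exceptions: they keep those outlets as their main inputs and are leaves. Taking these heads in the column $i=0$ of their cells disconnects nothing, since column $i=1$ bypasses them.

The zone facing a listener of the first probe sends it the constant $(\ell,p)$, where $p$ is the position of that listener. Every side output not yet accounted for is received, and ignored, by a leaf. The marker of the helper faces an idle side.

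The arcs are acyclic, because they respect the following order:

1. the first probe, without its listeners and their descendants;
2. the helper;
3. the zones completed from the outlets of the helper;
4. the listeners of the first probe and their descendants.

This proves (L1), and (L2) is vacuous.

For (L3), consider a copy of a probe $\ell'$ placed anywhere. Take a non-root zone of it that does not descend properly from a listener. It receives the address $(\ell',p)$, where $p$ is the position of the corresponding zone of the first probe in the layout of $\theta_{\ell'}$. That zone has the same type, so the address names the right type.

Every other child of the present layout, apart from the two roots, descends properly from a listener. It therefore receives $(\ell,p)$ with $p$ its own position. So (S3) holds. Finally, all outgoing channels of $\theta_\ell$ are constants, which convention 2 supplies. ∎

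### 5.3 Following a Hamiltonian path

*Proof of sufficiency in Theorem 12.* Only ordinary types of index $(0,1)$ contain the box, so only their layouts need to change.

Fix a Hamiltonian path from $h$. Put a receiver in the chamber of each arc of the path, and in the chamber of each relay. In each fork used by the path, put a donor in the other chamber. Every room except the hall now contains exactly one receiver. In every room, the zones outside the probes are connected by wide edges.

Span these zones by a tree of main arcs, rooted at the outlet of the receiver. In the hall, start instead from the drawing of Lemma 11.

Suppose that a room owns the keys at $A$ and $B$ of a chamber containing a probe. Then its tree is to include a path that goes down the key to $B$, passes a marker there, comes back, and goes down the key to $A$, where it starts the probe. A room starts at most two probes, and the two keys of each are consecutive along its boundary. So these paths can be drawn disjointly. The start of each probe at $B$ is blocked, and (S4) holds.

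Let $*$ be a new label. Each receiver gets its side input at $C$, from a key or from a donor. Let that input be the constant $(*,p)$, where $p$ is the position of the listener. The side outputs at $(12,\pm1)$ are received, and ignored, by leaves. All remaining sides on narrow edges are idle.

Outside the hall, these types do not depend on the type being laid out. Define $\operatorname{tab}(*,p)$ to be the type at $p$. Inside the probes, (S3) holds as in Lemma 13. Every other zone outside the hall descends from a listener and receives $(*,p)$, with $p$ its own position.

For acyclicity, order the rooms along the Hamiltonian path, with the relays of a vertex right after it. Put each receiver just before the rest of its room, and each donor just before the receiver it serves. Put the ignoring leaves last. Every arc respects this order.

The wires of Lemma 11 are untouched, so the layout is valid. Lemmas 13, 10 and 8 give the system. ∎

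## 6 A characterization of admissible floor plans

Let $\mathcal T$ be any system that strictly self-assembles $X=G_H^\infty$. We extract a Hamiltonian path from one of its assembly sequences.

In an assembly sequence, the *supports* of a tile are the neighbours it binds to when it attaches. Its *past* consists of itself, its supports, their supports, and so on. The seed together with the past of any tile is a production.

### 6.1 Growth from a single pinch

Translate $G^k$ so that its pinch is at the origin. The east halves then increase with $k$, and so do the west halves. Call their unions the *cones* $K^E$ and $K^W$. They are not adjacent.

Let $t$ be a tile type and $\varepsilon\in\{E,W\}$. A *free growth* of $(t,\varepsilon)$ is a finite sequence of attachments to a lone tile $t$ at the origin which avoids the cone opposite to $K^\varepsilon$. The pair is *safe* if all its free growths stay in $K^\varepsilon\cup\{0\}$. It is *explosive* if it has arbitrarily large free growths.

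There are finitely many pairs. So there is an $r$ with two properties: every unsafe pair leaves its cone within some free growth of at most $r$ tiles, and no non-explosive pair has a free growth of more than $r$ tiles.

Choose $k$ so large that the seed lies in $G^k$ and the pinch of a $k$-cell is more than $r+1$ away from the border of its square. We study the floor plan of $G^{k+1}$, whose cells are $k$-cells. From now on, a *door* means the pinch of a door cell. The rest of $X$ counts as part of the core of the hall.

**Lemma 14 (Confinement).** *Let $d$ be a door. A connected subset of $\{d\}\cup(X\cap(d+K^\varepsilon))$ that contains $d$ lies in the lobbies and doors of the junction of $d$.*

*Proof.* Within $q$ cells of $v$, the slit is a vertical line. So inside the box, $d+K^E$ meets no column of cells west of the door cell, and $d+K^W$ meets no column east of it. By (W), the set cannot traverse any corridor of the junction. ∎

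A room is *opened* when its core receives its first tile. The hall is open from the start. A door *feeds* a lobby if it supports a tile of that lobby. A door has only two neighbours, and one of them supports it, so it feeds at most one lobby.

**Lemma 15.** *The following hold in every assembly sequence.*

1. *If a door receives a tile $t$ while the lobby on its side $\varepsilon$ is empty, then $(t,\varepsilon)$ is safe.*
2. *A room other than the hall can only be opened from a lobby that is already fed by two doors. In particular, that lobby is a chamber.*
3. *A door with a support in a key is filled after the room of that key is opened.*

*Proof.* (1) Otherwise, append a free growth of at most $r$ tiles, stopped when it first leaves the cone. Near the door, $X$ consists of the door and the two cones, so the last tile lies outside $X$. This is impossible.

(2) The supports of the first core tile lie in a single lobby $Z$. Until then, tiles of $Z$ are supported only by $Z$ and its doors. Suppose that only one door $d$ has fed $Z$. Then $Z$ was empty when $d$ was filled, so the tile at $d$ is safe towards $Z$.

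The tiles of $Z$ and the first core tile grow from $d$ alone. This growth cannot step from one cone directly into the other, so by safety it stays in its cone. This contradicts Lemma 14.

(3) The first tile of the key was placed while its only door was vacant. So it has a support in the core. ∎

In what follows, a chamber is understood to include its exit corridor.

**Lemma 16 (Ignition).** *Suppose that a chamber $Z$ and its doors are vacant, and that a tile explosive towards $Z$ then attaches at a door $a$. Then $Z$ has a door $b\ne a$ with the following properties.*

1. *The past of $a$ contains a tile of the junction that $b$ separates from $Z$ within the junction.*
2. *The sequence can be continued by attachments in $Z$, followed by one at $b$ that is supported from $Z$.*

*Proof.* Take a free growth from $a$ with more tiles than the junction has sites. It stays in the cone by Lemma 15(1). By Lemma 14, it is not contained in $X$.

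Try to replay this growth on the production formed by the seed and the past of $a$. The replay must fail, so some attachment falls on an occupied site. Let $y$ be the first such site. Up to and including $y$, the growth lies in $X$, and hence in the junction. Thus $y$ belongs to the past of $a$. It is neither in $Z$ nor a door of $Z$.

The lobbies and doors of a junction form a tree, and the growth avoids the far side of $a$. So it reaches $y$ through another door $b$ of $Z$. Within the growth, the past of $b$ lies in $Z\cup\{a,b\}$. Perform exactly these attachments. ∎

We call this continuation an *ignition of $Z$ ending at $b$*. The door $b$ does not feed $Z$.

### 6.2 An adversarial assembly sequence

A *careful* sequence is made of steps of two kinds:

- one attachment, at any site except a door of an empty chamber;
- the attachment at a door of an empty chamber of a tile explosive towards it, followed at once by an ignition.

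**Lemma 17.** *Every careful sequence has the following properties.*

1. *Between steps, all doors of empty chambers are vacant. Hence Lemma 16 always applies.*
2. *If a room is opened from a chamber $Z$, then two doors feed $Z$ and an ignition of $Z$ ended at the third. All three doors were filled before the room was opened.*
3. *Let $Z_1,Z_2$ be the chambers of a fork, in either order. If an ignition of $Z_1$ ends at the shared door $C$, then $Z_2$ was already non-empty and its room was already open.*

*Proof.* We use induction on the number of steps. Assume that (1) has held so far.

For (2), the first tile of $Z$ was placed while the core was empty, so it was supported by a door. By (1), this happened in an ignition of $Z$. That ignition filled a door which does not feed $Z$. By Lemma 15(2), the other two doors fed $Z$ before the room was opened.

For (3), let $a$ be the door where the ignition begins. Let $U$ consist of $Z_2$, the doors $A_2$ and $B_2$, and the whole relay $R_2$. By Lemma 16, the past of $a$ contains a tile $y$ in $Z_2$, at $A_2$ or $B_2$, or in one of their keys. Follow a chain of tiles from $y$ to $a$, each supporting the next, until it first leaves $U$.

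The chain cannot leave through $C$, which was vacant. To leave through a door of the lock of $R_2$, it would first have to cross the core of $R_2$. That door would then have been filled after $R_2$ was opened. This contradicts (2), because $R_2$ has only one chamber. So the chain passes from $Z_2$ into the core of its room, which proves (3).

Finally, (1) could only fail through an ignition that ends at a shared door with an empty chamber behind it. This is excluded by (3). ∎

**Lemma 18.** *Some careful sequence opens every room.*

*Proof.* Enumerate the pairs of a site and a tile type so that each pair recurs infinitely often. At each pair, take the corresponding step if it is possible and careful. Let $\alpha$ be the limit. Any attachment still possible in $\alpha$ is that of a non-explosive tile at a door of a chamber that is empty in $\alpha$.

Extend $\alpha$ to a terminal production. By induction, every further tile is either such a door tile or part of a free growth from one. These growths have at most $r$ tiles. They stay inside their door cells and meet nothing else.

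A chamber that is empty in $\alpha$ would therefore never be filled. So no chamber is empty, and $\alpha$ is terminal. Its domain is $X$. ∎

*Proof of necessity in Theorem 12.* Take the sequence of Lemma 18. For each vertex $w\ne h$, *select* the arc $uw$ from whose chamber the room $w$ is opened.

Two doors feed that chamber, and at least one of them is supported from a key. By Lemma 15(3), the room of that key was opened before $w$. This room is $u$ or a relay of $u$. In the second case, the same argument shows that $u$ was opened before the relay. So the selected arcs form a spanning tree directed away from $h$.

Suppose that both arcs of a fork are selected. The shared door $C$ fails to feed one of the two chambers, say $Z_1$. By Lemma 17(2), an ignition of $Z_1$ ended at $C$. By Lemma 17(3), the room of $Z_2$ was opened before $C$ was filled. This contradicts Lemma 17(2) for $Z_2$.

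Every vertex therefore has at most one selected outgoing arc, and the tree is a Hamiltonian path. ∎

### 6.3 Hardness and two further consequences

*Proof of Theorem 2.* Plesník [14] proved that the Hamiltonian cycle problem is NP-complete for planar digraphs in which every vertex has in-degree and out-degree $(1,2)$ or $(2,1)$. We may assume that the digraph is strongly connected, and discard loops and duplicate arcs.

Choose a vertex $t$ with a single outgoing arc $ts$. Replace that arc by an arc $hs$ from a new vertex $h$, and embed the resulting digraph $H$ with $h$ on the outer face. A Hamiltonian path from $h$ must end at $t$. So one exists exactly when the original digraph has a Hamiltonian cycle. Theorem 12 completes the reduction. ∎

The construction of [2] compiles a closed self-describing circuit into a system. In that system, every non-null glue lies on an arc of the circuit, and every tile needs all its incoming arcs in order to attach. This method does not reach every fractal that assembles.

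**Corollary 19.** *Some fractal strictly self-assembles, but not by any system compiled from a self-describing circuit.*

*Proof.* Take $H$ with a Hamiltonian path from $h$. Any system for $G_H^\infty$ admits an ignition. In the replay of Lemma 16, some tile is placed after $y$, does not need $y$ in order to attach, and presents a non-null glue to $y$. In a compiled circuit, that glue could be neither an input nor an output. ∎

Magnification replaces each point by a $c\times c$ block. It does not help tree or pier fractals [1, 7], but it does help in general.

**Corollary 20.** *Some connected generator has a fractal that does not strictly self-assemble, although its magnification by every factor $c\ge3$ does.*

*Proof.* Let $H$ have the arcs $hu,uw_1,uw_2$. By Theorem 12, $G_H^\infty$ does not strictly self-assemble.

For the magnified shape, allow one more role on narrow edges, the *handshake*. At each end it acts as a side input, whose cargo is a constant written in the type of the other end. We require acyclicity after the two ends are identified. In Lemma 11, treat a handshake as a side input and pass it to the port. Two acyclic layouts glued at one vertex are acyclic, so Lemma 10 still holds.

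Put a receiver in each of the five chambers. In the fork, let the two listeners shake hands, each giving the other its address $(*,p)$. In Lemma 13, such a listener shakes hands with the zone facing it, which is made a leaf.

It remains to adapt Lemma 8, where a pinch is now a $c\times c$ block. For the old roles, include the block in the spanning tree that owned the pinch. For a handshake, join the initial paths of the two zones along an inner row of the block. Let one site of that row wait for both paths, using two glues of strength 1. The rest of the two zones and the block forms two connected sets, containing the north and south neighbours of that site. Hang both sets from it. ∎
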